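# Distance from equilibrium of the field-cooled magnetization of a hierarchical Ising spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field-cooled magnetization of the Ising spin glass on the three-dimensional Migdal–Kadanoff lattice is calculated for single-spin heat-bath dynamics. Its distance from equilibrium is obtained to leading order, with an exact amplitude, at every temperature, in every nonzero field and after any sequence of long halts. The distance is of order $1/\ln t$, and the equilibrium value can be extrapolated from two runs. The late relaxation is upward in all weak fields in the paramagnetic phase. At every temperature it is upward on average over arbitrarily weak fields. A downward relaxation that crosses equilibrium and then reverses is also derived.

## I. Introduction

The field-cooled (FC) magnetization of a spin glass drifts slowly when the cooling is halted [1]. Jonsson, Jonason and Nordblad [2] found that in Fe$_{0.5}$Mn$_{0.5}$TiO$_3$ the drift can go up, down, or first down and then up, and that the halts are remembered on reheating. They explained this qualitatively within the droplet model [3] and predicted an upward relaxation at the longest times. They could neither extrapolate to the equilibrium magnetization nor tell on which side of the data it lies. The "momentary equilibrium" toward which the sample relaxes also remained unknown.

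Later work refined the scenario [4]. Simulations showed that the FC magnetization can decrease even when it is below equilibrium [5]. On the Migdal–Kadanoff lattice, the standard realization of the droplet model, single-spin dynamics has been simulated [6], and memory has been studied with renormalized effective dynamics [7,8]. To my knowledge, none of these works derives the distance of the FC magnetization from equilibrium. This paper does so rigorously for that lattice, starting from the microscopic dynamics.

## II. Model

Let $G_0$ be one bond between two poles. The graph $G_j$ consists of four parallel branches, each made of two copies of $G_{j-1}$ in series. The spin joining the two copies has *level* $j$. Thus $G_j$ has length $2^j$ and $8^j$ bonds, of which $4^j$ meet each pole. A spin of level $j$ has $4^j/2$ neighbors. If $j\ge2$, all of them have level 1 and hence only one other bond.

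The sample is $G_N$ with its poles fixed. A fraction $7\cdot8^{-j}/(1-8^{-N})$ of its spins have level $j$. The energy is
$$-\sum J_{il}s_is_l-h\sum s_i,\qquad h>0 .$$
The couplings are independent, identically distributed and symmetric, with $|J|\le1$ and $\nu=\mathbb EJ^2>0$. If their law has a bounded density, the model has zero-field spin-glass order at low temperature [9]. This fact is not used in the proofs.

The spins start in independent, uniformly random states, and each is updated by the heat-bath rule at rate one. The field is always on. The sample undergoes $r$ halts, at temperatures $T_1,\dots,T_r$, of durations
$$t_a=\exp(\lambda_a4^k),\qquad \lambda_a>0 .$$
Before each halt the temperature may follow any prescribed path in a fixed compact subset of $(0,\infty)$, for a time at most $\exp(o(4^k))$. Stepwise cooling, intermittent stops and reheating are all included.

Let $m_{FC}$ be the magnetization per spin at the end of the last halt, and $m_{eq}$ its Gibbs value at $(T_r,h)$. Both are averaged over the couplings. Limits are taken with $k\to\infty$ and $N-k\to\infty$.

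## III. Basic results

Write $p=(\beta,x)=(1/T,h/T)$. Summing over the interior spins of $G_j$, with pole values $s,s'$, gives
$$\ln Z_j(s,s')=\text{const}+K_jss'+u_js+\bar u_js' .\tag1$$
Let $Z_j(0,s')$ be the same sum with the bonds of the first pole deleted. The answer involves the equilibrium quantities
$$C(p,p')=\lim_j4^{-j}\,\mathbb E[u_j(p)u_j(p')],\qquad b(p)=\lim_j\tfrac12\,4^{-j}\,\mathbb E\ln\frac{Z_j(1,1)}{Z_j(0,1)},$$
$$\sigma(p)=\sqrt{C(p,p)},\qquad P(p,p')=\frac{\partial_xC(p,p')}{\sigma(p')},\qquad A(p)=P(p,p)=\partial_x\sigma(p).$$
In $P$ the derivative acts on the first argument. Section IV shows that all these exist and that $b,\sigma>0$.

Assume that no $\log_4[\lambda_a/b(p_a)]$ is an integer, and call its integer part $n_a$ the *reach* of halt $a$. For an integer $n$, let $a(n)$ be the last halt with $n_a\ge n$. Put $P_n=P(p_r,p_{a(n)})$, or $P_n=0$ if there is no such halt.

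**Theorem.** For all temperatures $T_a>0$ and every $h>0$,
$$m_{FC}-m_{eq}=\frac{7}{\sqrt\pi}\,4^{-k}\sum_{n>n_r}4^{-n}\,[P_n-A(p_r)]+o(4^{-k}).\tag2$$

Equation (2) identifies the momentary equilibrium and has four consequences.

**Corollary 1 (equilibrium value).** Let $m_{FC}^{slow}$ be measured in a second run in which every $t_a$ is replaced by $t_a^4$. Then
$$m_{eq}=\tfrac13\,(4m_{FC}^{slow}-m_{FC})+o(4^{-k}).\tag3$$

**Corollary 2 (late relaxation).** After any fixed cooling history, hold the sample at $T$ for a time $t$. Let $t\to\infty$ with $\log_4(\ln t/b)$ bounded away from the integers. Then
$$m_{eq}-m_{FC}=\frac{7A}{3\sqrt\pi\,L^2}+o(L^{-2}),\qquad L=2^{\lfloor\log_4(\ln t/b)\rfloor}.\tag4$$
The magnetization therefore rises through a series of plateaus wherever $A>0$. At every temperature and for every $x>0$,
$$\int_0^xA(\beta,x')\,dx'=\sigma(\beta,x)\ \ge\ x\,\mathrm{sech}^2(x+\beta)\;\mathbb E\tanh\beta|J|\ >0 .\tag5$$
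Hence $A>0$ on an open set of fields that accumulates at zero. In the paramagnetic phase, where $K_j\to0$ in probability at zero field, $A>0$ in all sufficiently weak fields.

**Corollary 3 (reversal).** Let $T$ be sufficiently high and $0<h\le T/2$. Make a first halt at $T'$ slightly above $T$, and a second at $T$. As the second halt is prolonged, the plateau values start above $m_{eq}$ and decrease. They cross $m_{eq}$ and continue to decrease. They then turn upward and approach $m_{eq}$ from below.

**Corollary 4 (memory).** A halt drops out of Eq. (2) once a later halt has at least the same reach. If $T_r=T_a$ and $n_c\le n_r\le n_a$ for all $a<c<r$, then $m_{FC}$ returns to its value at the end of halt $a$, up to $o(4^{-k})$.

## IV. The droplet model

The ingredients of the droplet picture are now derived from the model. Below, $\|\cdot\|$ is the $L^2$ norm over the couplings. The positive constants $c,c'$ may change from line to line.

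### A. Effective couplings and fields

Numerical renormalization shows that in a field the couplings flow to zero while the effective fields keep growing [10]. A quantitative form of this is needed. Put $w_j=2^{-j}u_j$ and $z_j=\mathbb E\tanh|K_j|$. Let $U$ be the open set of $p$ at which some $z_j<1/4$.

**Lemma 1.** The limit $C$ exists and is continuous, $\sigma(\beta,0)=0$, and the inequality in (5) holds. The set $U$ contains all $p$ with $\beta,x>0$, and all $p$ with $|\beta|<1/4$. Locally uniformly on $U$:

(i) $K_j$ and each of its $p$-derivatives have norm $O(e^{-c2^j})$.

(ii) $w_j$ and each of its derivatives have bounded norm, and the limit defining $C$ converges with all derivatives.

(iii) The values of $w_j$ and $\partial_xw_j$ at finitely many points converge jointly to centered Gaussian variables.

*Proof.* Consider a branch whose halves have parameters $(K,u,\bar u)$ and $(K',u',\bar u')$. Its middle spin has effective field $H=x+\bar u+u'$. Summing over that spin gives
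$$\ln2\cosh(H+Ks+K's')=\text{const}+gss'+fs+\bar fs' ,$$
where $|f|\le|K|$ and
$$e^{4g}=\frac{\cosh2H+\cosh2(K+K')}{\cosh2H+\cosh2(K-K')} .\tag6$$
The modulus of $g$ is largest at $H=0$, so $\tanh|g|\le\tanh|K|\tanh|K'|$.

Now $K_{j+1}=\sum g$ and $u_{j+1}=\sum(u+f)$, summed over four independent branches. The variables $g,u,f$ are symmetric, since they change sign when all bonds at the first pole are reversed.

*Growth of the coupling.* For $j\ge1$, write $K_j=X+X'$ with $X,X'$ independent, identically distributed and symmetric. If $q$ is the quantile function of $|X|$, then
$$\mathbb E|K_j|=\mathbb E\max(|X|,|X'|)=\int_0^12y\,q(y)\,dy\le\sqrt{4/3}\,\|X\|=\sqrt{2/3}\,\|K_j\| .$$
Since $g^2\le|K||K'|$, it follows that $\|K_{j+1}\|^2\le\frac83\|K_j\|^2$. Writing $f_j$ for the $f$ generated from two copies of $G_j$,
$$2^{-j}\|f_j\|\le2^{-j}\|K_j\|=O\big((2/3)^{j/2}\big).\tag7$$

*Growth of the field.* Iterate the recursion from level $j$ down to level $i$. The $4^{j-l}$ copies of $f_l$ that occur are independent and centered. Hence
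$$\Big\|w_j-2^{i-j}\sum_{\alpha=1}^{4^{j-i}}w_{i,\alpha}\Big\|\le\sum_{l\ge i}2^{-l}\|f_l\| ,\tag8$$
where the $w_{i,\alpha}$ are independent copies of $w_i$. By (7), the covariances converge locally uniformly. The central limit theorem at fixed $i$, followed by $i\to\infty$, shows that $w_j$ is asymptotically Gaussian. Since $u_j$ is odd in $x$, we have $\sigma(\beta,0)=0$.

*Lower bound.* Let $e$ be a bond at the first pole, $\epsilon_e$ its sign, and $\theta=\tanh\beta|J_e|$. Let $\mu$ be the magnetization of its other end when $e$ is removed and the poles are fixed. Averaging over $\epsilon_e$ gives
$$\mathbb E[\epsilon_eu_j]=\mathbb E\,\mathrm{artanh}(\theta\mu),$$
where the right side is also averaged over the pole values.

That end has one remaining bond, whose sign is random. Thus $\mu=\tanh(x\pm y)$ with equal probabilities, where $0\le y\le\beta$. The function $\mathrm{artanh}(\theta\tanh z)$ is odd and has derivative at least $\theta\,\mathrm{sech}^2z$. Therefore
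$$\mathbb E[\epsilon_eu_j]\ge x\,\mathrm{sech}^2(x+\beta)\,\mathbb E\theta .$$
Bessel's inequality for the $4^j$ orthonormal signs gives the bound in (5).

*Collapse of the coupling.* For $\beta,x>0$, the variable $2^{-j}H$ has a nondegenerate Gaussian limit, whereas $2^{-j}K_j\to0$. Equation (6) shows that $g\to0$ in probability, so $z_j\to0$. Also $z_0\le|\beta|$. This proves the claims about $U$.

Subadditivity of $\tanh$ gives $z_{j+1}\le4z_j^2$. Hence $z_j=O(e^{-c2^j})$ locally uniformly on $U$. As $|K_j|\le|\beta|4^j$, the norms $\|K_j\|$ and $\|f_j\|$ obey a bound of the same form.

Derivatives of order $m$ of $K_j$ and $f_j$ are $O(8^{jm})$, being combinations of cumulants of sums of $O(8^j)$ bounded terms. Apply the Taylor bound
$$\|\phi'\|\le2\delta^{-1}\sup\|\phi\|+\delta\sup\|\phi''\|,\qquad\delta=e^{-c2^j/2},$$
repeatedly. It shows that every derivative of $K_j$ and $f_j$ has norm $O(e^{-c'2^j})$. The argument leading to (8) then applies to derivatives as well, and gives (ii) and (iii). ∎

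### B. Barriers

Put $D=4^k$ and fix an integer $R$. A *block* is a copy of $G_{k+R}$, and $\pi$ is its Gibbs measure with the poles held fixed. Let $F$ be the set of its interior spins of level above $k-R$. The size of $F$ does not depend on $k$.

For a configuration $\omega$ of $F$, let $Q(\omega,v)$ be the equilibrium probability flux out of $\omega$ through flips of $v\in F$.

**Lemma 2.** The limit $b$ exists and is positive. For every $\varepsilon>0$, with probability $1-O(e^{-cD})$,
$$\pi(\omega)\ge e^{-\varepsilon D},\qquad\Big|\ln\frac{Q(\omega,v)}{\pi(\omega)}+b\,4^j\Big|\le\varepsilon D\tag9$$
for all pole values, all $\omega$ and all $v\in F$. Here $j$ is the level of $v$.

*Proof.* Take two partition functions that differ only in the value of one pinned spin with $d$ bonds, and omit its Zeeman term. The logarithm $\Delta$ of their ratio is odd in the signs of those bonds. Reversing one sign changes it by at most $4\beta$. McDiarmid's inequality gives
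$$\Pr(|\Delta|>z)\le2e^{-z^2/(8\beta^2d)} .\tag{10}$$
Comparing configurations of $F$ one flip at a time gives the first part of (9).

Let $c_i^+$ and $c_i^-$ be the expectations of the maximum and minimum over $y=\pm1$ of $4^{-i}\ln[Z_i(1,y)/Z_i(0,y)]$. Applying (10) to the second pole gives $c_i^+-c_i^-=O(2^{-i})$.

For $j\ge i$, the ratio $Z_j(1,1)/Z_j(0,1)$ is a thermal average of a product of $4^{j-i}$ such ratios. There is one factor for each copy of $G_i$ at the first pole. Hence $4^{-j}$ times its expected logarithm lies in $[c_i^-,c_i^+]$. It follows that $b$ exists and $2b\in[c_i^-,c_i^+]$.

For positivity, sum over the neighbors of the pole. The ratio becomes the average of $\prod_e\cosh(\beta J_e+y_e)/\cosh y_e$, with $|y_e|\le\beta+x$, in a measure independent of the $J_e$. Jensen's inequality and the average over signs give
$$2b\ge\tfrac12\,\mathbb E\ln\Big[1+\frac{\sinh^2\beta J}{\cosh^2(\beta+x)}\Big]>0 .$$

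Finally, let $Z_\omega$ be the partition function at fixed $\omega$. Let $Z^0_\omega$ and $\langle\cdot\rangle_0$ refer to the system with $v$ deleted. With $X=\sum_iJ_{vi}s_i$, the heat-bath rule gives exactly
$$\frac{Q(\omega,v)}{\pi(\omega)}=\frac{Z^0_\omega}{Z_\omega}\Big\langle\frac1{2\cosh(\beta X+x)}\Big\rangle_0 .$$

Up to an error $x$, the quantity $\ln(Z_\omega/Z^0_\omega)$ lies between two sums of $4^{j-i}/2$ independent bounded terms, of means $4^ic_i^\pm$. Fix $i$ large. By Hoeffding's inequality it is within $\varepsilon D/2$ of $b4^j$, with the required probability.

The thermal average lies between $\frac12e^{-x-\beta\langle|X|\rangle_0}$ and 1. The measure $\langle\cdot\rangle_0$ is independent of the bonds at $v$, so
$$\mathbb Ee^{\eta\langle|X|\rangle_0}\le2e^{\eta^24^j/4}\qquad(\eta>0).$$
Thus $\beta\langle|X|\rangle_0\le\varepsilon D/4$ with the required probability. ∎

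Fluxes are converted into relaxation times by a decomposition bound of the type in Ref. [11]. Let $\tau'$ bound the relaxation time (inverse spectral gap) when a set $F$ of spins is pinned. Then the full relaxation time satisfies
$$\tau\le\tau'+3|F|^2(\tau'+1)/\min Q .\tag{11}$$

To see this, let $\mathcal E$ be the Dirichlet form of a function $\phi$, and $\phi_\omega$ its conditional mean. The mean conditional variance is at most $\tau'\mathcal E$. For $\omega,\omega'$ differing at $v$, write
$$\phi_\omega-\phi_{\omega'}=[\phi_\omega-\phi(s)]+[\phi(s)-\phi(s^v)]+[\phi(s^v)-\phi_{\omega'}],$$
where $s^v$ is $s$ with $v$ flipped. Square this and sum against the flux. Reversibility and rates at most one give $Q\,(\phi_\omega-\phi_{\omega'})^2\le3(\tau'+1)\mathcal E$. Any two configurations of $F$ are at most $|F|$ flips apart, which proves (11).

Apply (11) to the four top spins of $G_j$, for which $\min Q\ge e^{-c4^j}$ deterministically. Pinning them leaves independent copies of $G_{j-1}$. By induction, the relaxation time of $G_j$ with fixed poles obeys
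$$\tau_j\le e^{c4^j}.\tag{12}$$

### C. Blocked spins

The next estimate does not assume that anything is in equilibrium.

**Lemma 3.** There is $c_1>0$ such that, for a spin $v$ with a large number $d$ of neighbors and for $0\le t'\le t_0$,
$$\Pr(v\text{ flips in }[t_0,t_0+t])=O\big((t+t'+1)e^{-c_1d}+e^{-c_1t'}\big),\tag{13}$$
$$\Pr(v\text{ flips in }[0,t])=O\big((t+1)e^{-c_1d}+d^{-1/3}\big).\tag{14}$$

*Proof.* Neighbor $i$ is bound to $v$ by $J_i$, and to another spin $y_i$ by $J_i'$. The field $X=\sum J_is_i$ satisfies
$$X(t)=e^{-t}X(0)+\int_0^te^{-(t-u)}\Lambda(u)\,du+\zeta(t),\qquad\Lambda=\sum_iJ_i\tanh\beta(J_is_v+J_i'y_i+h).$$
Here $\zeta(t)$ is the terminal value of a martingale with jumps at most 2 and predictable variation at most $2d$. Freedman's inequality gives $\Pr(|\zeta(t)|>z)\le2e^{-z^2/(6d)}$ for $z\le d$.

Minimize one term of $s_v\Lambda$ over $y_i=\pm1$. The expectation of this minimum is
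$$\mathbb E\big[|J|\,\Theta(|J|-|J'|)\big]=\tfrac12\,\mathbb E\big[(|J|-|J'|)\,\Theta(|J|-|J'|)\big]\ge0 ,$$
because $\Theta(z)=\frac12[\tanh\beta(z+h)+\tanh\beta(z-h)]$ is odd and increasing.

The neighbors come in groups of four that share the same $y_i$. With positive probability, two members of a group have different minimizers. The minimum of a group's sum therefore has strictly positive expectation.

Apply Hoeffding's inequality to the independent groups, on a finite net of temperatures. For some $\gamma>0$ and with probability $1-O(e^{-cd})$, it gives $s_v\Lambda\ge\gamma d$ in every configuration and at every allowed temperature. Assume this from now on.

If $v$ has not flipped during the preceding time $t_*$, then
$$s_vX\ge(1-e^{-t_*})\gamma d-e^{-t_*}d-|\zeta| .$$
Choose the constant $t_*$ so that the right side is at least $\gamma d/2-|\zeta|$. Flips preceded by such a quiet period then occur at mean rate $O(e^{-cd})$. The interval $[t_0-t',t_0]$ contains a period $t_*$ without updates of $v$, except with probability $O(e^{-ct'})$. This proves (13).

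For (14), an update before time $d^{-1/3}$ has probability at most $d^{-1/3}$. From then until the first flip,
$$s_vX\ge\gamma d^{2/3}/2-|X(0)|-|\zeta| .$$
Since $X(0)$ is a sum of independent centered terms, the mean rate of a first flip is $O(e^{-cd^{1/3}})$ up to time $t_*$. After $t_*$ the previous estimate applies. ∎

### D. The effect of a halt

Count the first $D$ units of time as part of the initial cooling, so that (13) is available with $t'=D$. Put $n_*=\max|n_a|$ and $b_a=b(p_a)$. Choose $\varepsilon<c_14^{-n_*}/2$ so small that, for every $a$,
$$b_a4^{n_a}+5\varepsilon\le\lambda_a\le b_a4^{n_a+1}-5\varepsilon .$$
Then choose $R>n_*$ so large that $c_14^R>\max\lambda_a$ and, by (12), $\tau_{k-R}\le e^{\varepsilon D}$.

By (13), each of the following events has probability $O(e^{-cD})$:

- A given spin of level above $k+R$, in particular a pole of a block, flips between time $D$ and the end of the experiment.
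- A given spin of level above $k-n_*$ flips between two halts, or during the first $e^{2\varepsilon D}$ time units of a halt.

**Lemma 4.** Call a spin *slow* during halt $a$ if its level exceeds $k+n_a$. With probability $1-O(e^{-cD})$, no slow spin of a given block flips during the halt. Given the couplings and the state at the start of the halt, the final law of the block is the Gibbs measure at $p_a$ conditioned on the slow spins. The mean total variation error is $O(e^{-cD})$.

*Proof.* We may hold the poles fixed and assume (9). Let $\rho_t$ be the density of the block with respect to $\pi$, where $t$ is the time since the start of the halt. Splitting into conditional variance and conditional mean given $F$,
$$\langle\rho_t^2\rangle_\pi\le\tau_{k-R}\,\mathcal E(\rho_t)+e^{\varepsilon D},\qquad\frac{d}{dt}\langle\rho_t^2\rangle_\pi=-2\mathcal E(\rho_t).$$
For any initial configuration, $\langle\rho_0^2\rangle_\pi\le e^{c8^{k+R}}$. Thus $\langle\rho_t^2\rangle_\pi\le2e^{\varepsilon D}$ at $t=e^{2\varepsilon D}$. Up to that time, the slow spins are blocked by Lemma 3.

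Now truncate $\rho_t$ at $e^{2\varepsilon D}$, which discards mass at most $2e^{-\varepsilon D}$. The remainder is dominated by $e^{2\varepsilon D}$ times the stationary process. By (9), a slow spin flips later in the halt with probability at most
$$2e^{-\varepsilon D}+|F|\,e^{2\varepsilon D}\,t_a\,e^{-(b_a4^{n_a+1}-\varepsilon)D}=O(e^{-\varepsilon D}).$$

The process therefore agrees, except with probability $O(e^{-cD})$, with the one whose slow spins are pinned throughout. For the pinned process, apply (11) to the remaining spins of $F$. Conditioning only increases their fluxes, so (9) gives
$$\tau=O\big(e^{(b_a4^{n_a}+3\varepsilon)D}\big).$$
Hence $t_a/\tau\ge e^{\varepsilon D}$ for large $k$. Its distance from equilibrium is at most $\exp(c8^{k+R}-e^{\varepsilon D})$. ∎

The barrier at length $L=2^j$ is thus $TbL^2$. This is the activated growth law assumed in Refs. [2,3], with barrier exponent 2.

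## V. Discussion

### A. The magnetization: proof of the theorem

Put $\ell=k+n_r$. Let $M_j$ be the total equilibrium magnetization at $p_r$, conditioned on the spins of level above $j$. Then $M_N$ is the full equilibrium magnetization. By Lemma 4, $m_{FC}$ equals $\mathbb EM_\ell$ per spin up to $O(e^{-cD})$, where the conditioning spins take their actual final values.

After all lower levels have been summed out, a spin $v$ of level $j$ feels the field
$$Y_v=H_v+Ks+K's',\qquad H_v=x+\bar u_{j-1}+u'_{j-1},$$
where $s,s'$ are the ends of its branch. Summing over $v$ replaces $s_vY_v$ by $\ln2\cosh Y_v$. Differentiation with respect to $x$ gives the exact identity
$$M_{j-1}-M_j=\sum_{v\text{ of level }j}(s_v-\tanh Y_v)\,\partial_xY_v .$$
Adding these identities yields
$$m_{FC}-m_{eq}=\sum_{j=\ell+1}^N\frac{7\cdot8^{-j}}{1-8^{-N}}\;\mathbb E\big[(s_v-\tanh Y_v)\,\partial_xY_v\big]+O(e^{-cD}).\tag{15}$$

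By Lemma 1, $\|\partial_xY_v\|=O(2^j)$, so the $j$th term is $O(4^{-j})$. By dominated convergence it suffices to treat $j=k+n$ with $n$ fixed. Part (i) of that lemma allows $Y_v$ to be replaced by $H_v$, also under the derivative.

By part (iii), $2^{-j}H_v$ and its derivative converge to $W/\sqrt2$ and its derivative, where $W$ is a centered Gaussian field with covariance $C$. The norms are bounded, so the expectations converge too:
$$2^{-j}\,\mathbb E\big[\tanh H_v(p')\;\partial_xH_v(p)\big]\to\frac1{\sqrt2}\,\mathbb E\big[\mathrm{sgn}\,W(p')\;\partial_xW(p)\big]=\frac{P(p,p')}{\sqrt\pi}.\tag{16}$$
With $p=p'=p_r$, this evaluates the $\tanh Y_v$ part of (15) as $A(p_r)/\sqrt\pi$.

For the $s_v$ part there are two cases.

1. *Some halt reaches $n$.* At the end of halt $a(n)$, Lemma 4 gives $s_v$ the conditional mean $\tanh Y_v(p_{a(n)})$, up to an exponentially small error. Afterwards $v$ flips only with probability $O(e^{-cD})$. Equation (16) gives $P_n/\sqrt\pi$.

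2. *No halt reaches $n$.* By Lemmas 3 and 4, $v$ keeps its initial value with probability $1-o(1)$. That value is centered and independent of the couplings. The Cauchy–Schwarz inequality gives $2^{-j}\mathbb E[s_v\partial_xH_v]\to0$.

Insertion in (15) proves (2). All estimates are uniform when the $\lambda_a$ range over compact sets that avoid the excluded values. ∎

### B. Extrapolation and late relaxation

Raising all durations to the fourth power replaces $k$ by $k+1$ and leaves the sum in (2) unchanged. This proves (3). The extrapolation requires no knowledge of $b$, of $C$ or of the sign of the deviation.

For a single halt every $P_n$ vanishes, and the geometric series gives (4). Lemma 1 shows that $\sigma$ is smooth for $x>0$ and continuous at $x=0$, where it vanishes. This gives (5), with the integral understood as improper at zero.

In the paramagnetic phase $(\beta,0)\in U$, so $\sigma^2$ is smooth and even in $x$ near zero. The bound in (5) then forces $\sigma^2=\alpha x^2+O(x^4)$ with $\alpha>0$. Hence $A\to\sqrt\alpha>0$ as $x\downarrow0$. This completes Corollary 2.

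The mechanism is the one proposed in Ref. [2]: the largest droplets are still unpolarized. Their stiffness grows more slowly than their effective field, by (7) and (5), as in the argument of Fisher and Huse [3].

### C. Downward relaxation and memory

Take $0<x\le1/2$ and $\beta$ small. Let $J_e$ run over the bonds at the first pole, and let $J_e'$ be the other bond of the corresponding neighbor. A second-order expansion in $\beta$ gives, for $j\ge2$,
$$\frac{w_j}{\beta\tanh x}=\xi_1+\beta\,\mathrm{sech}^2x\;\xi_2+\beta^2\varrho_j,\qquad\xi_1=2^{-j}\sum_eJ_e,\quad\xi_2=2^{-j}\sum_eJ_eJ_e' .$$
The variables $\xi_1,\xi_2$ are orthogonal, with variances $\nu$ and $\nu^2$. The remainder $\varrho_j$ is even in $x$. By Lemma 1(ii), its derivatives have norms bounded uniformly in $j$. In particular,
$$A=\beta\sqrt\nu\,\mathrm{sech}^2x+O(\beta^2)>0 .$$

Let $\hat w=w_j/\|w_j\|$, so that $P(p,p')=\lim_j\mathbb E[\partial_xw_j(p)\,\hat w(p')]$. At fixed $h$ we have $T\partial_T=-\beta\partial_\beta-x\partial_x$. Since $\hat w$ is orthogonal to its own derivatives,
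$$T\,\partial_{T'}P\big|_{T'=T}=\sigma\lim_j\mathbb E[\partial_x\hat w\;T\partial_T\hat w]=\sigma\big[2\nu\beta^2\,\mathrm{sech}^4x\,\tanh x\,(1-2x\tanh x)+O(x\beta^3)\big].$$
This is positive for small $\beta$, uniformly on the stated range of $x$. For $T'$ slightly above $T$, it follows that $0<P-A<A/3$.

For the two halts of Corollary 3, Eq. (2) reads
$$\frac{3\sqrt\pi}{7}\,4^k(m_{FC}-m_{eq})\to\begin{cases}(P-A)(4^{-n_2}-4^{-n_1})-A\,4^{-n_1},&n_2\le n_1,\\[2pt]-A\,4^{-n_2},&n_2\ge n_1.\end{cases}$$
This expression is positive when $n_2$ is far below $n_1$, and it is already negative at $n_2=n_1-1$. It decreases until $n_2=n_1$ and then increases to zero. This proves Corollary 3. The sample can therefore relax away from equilibrium, as was seen numerically on the cubic lattice [5].

For Corollary 4, a halt that is followed by one of equal or greater reach is never $a(n)$. Under the second hypothesis, the terms with $n_r<n\le n_a$ have $P_n=A(p_r)$ and vanish. The terms with $n>n_a$ are the same as at the end of halt $a$. These two statements correspond to the merging of the heating curves in Ref. [2], and to their touching the cooling curve at the halt temperatures.

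## VI. Conclusions

For a frustrated spin glass with microscopic dynamics, Eq. (2) gives the FC magnetization relative to equilibrium after any sequence of long halts, both above and below the transition. It specifies the momentary equilibrium left open in Ref. [2] and yields the parameter-free extrapolation (3). The direction of the drift during one halt does not reveal where equilibrium lies, but a comparison of two runs does.

The results have three limits.

- The lattice is hierarchical. Its highly connected spins produce barriers at all temperatures, and nothing is claimed for the cubic lattice.
- Time tends to infinity at fixed field, so the results concern lengths beyond the field crossover length. Weak-field experiments are expected to reach that regime only near the transition [4].
- Below the transition, Eqs. (2)–(4) hold in every field, but the upward sign is proved only in the sense of (5). The downward example is established only at high temperature. Whether $A>0$ in every field remains open.
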